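# Complexity of Scheduling Few Types of Jobs on Identical Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** In high-multiplicity scheduling, jobs come in $k$ types and the number of jobs of each type is given in binary. On identical machines, makespan minimization is polynomial for fixed $k$, and it was recently shown to be fixed-parameter tractable (FPT). The known NP-hardness results for fixed $k$ need many different machines.

We show that tractability does not extend to flow time and weighted tardiness. On identical machines, minimizing total weighted tardiness is NP-hard with 13 job types, and minimizing total flow time with release dates is NP-hard with 14. The hard instances consist of a constant number of integers. Our reduction uses a Pell equation to make identical machines behave like machines of arbitrary prescribed speeds.

In contrast, we show that unweighted total tardiness is FPT in $k$. This completes a dichotomy for the eight classical objectives on identical machines, with and without release dates. On a single machine, weighted flow time and weighted tardiness are W[1]-hard, but they are FPT if job sizes are polynomially bounded. This answers a question of Koutecký and Zink.

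## 1 Introduction

Many scheduling instances have a huge number of jobs but only a few kinds of them. The *high-multiplicity* (HM) encoding [2, 11] describes each of the $k$ job types once and gives its multiplicity in binary. Goemans and Rothvoss [8] proved that makespan minimization on identical machines, $P|HM|C_{\max}$, is polynomial for every fixed $k$. Their method also handles release dates and deadlines. Koana and Kumabe [15] recently made the makespan problem FPT in $k$, and Jansen, Ohnesorge, and Schumacher [13] extended this to any objective that is a convex function of the configuration of each machine.

On the negative side, Koutecký and Zink [16] asked for the most restricted machine model that is NP-hard with a fixed number of job types. They proved that makespan minimization on uniformly related machines, $Q|HM|C_{\max}$, is NP-hard with 6 types. Their reduction stores a bin packing instance in the list of machine speeds.

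Identical machines offer no such list: an instance is just $O(k)$ integers. Knop et al. [14, Section 6] pointed out that little is known there about quadratic objectives when jobs are large. The algorithm of [13] now covers the convex ones, but flow time and tardiness are not convex. So the basic question remains:

> *Is scheduling a fixed number of job types on identical machines polynomial for all the classical objectives?*

Unless P = NP, it is not.

**Theorem 1.** *$P|HM|\sum w_jT_j$ and $P|HM,r_j|\sum w_jC_j$ are NP-hard with 13 job types, and $P|HM,r_j|\sum C_j$ is NP-hard with 14 job types. This holds even if the number of machines is given in unary.*

Total flow time differs from $\sum C_j$ by a constant, so it is NP-hard as well.

The proof shows that seven or eight additional job types let identical machines simulate arbitrary related machines. Long jobs at the start of a machine have a convex cost, while short jobs released just before its end have a concave cost. We tune the two so that a machine pays essentially $X^2-\Delta Y^2$, where $X$ and $Y$ count two job types. The cheapest choices are the solutions of the Pell equation $X^2-\Delta Y^2=1$, and the multiplicities force each of the first $m$ solutions onto exactly one of the $m$ machines. The machines have now become distinguishable, and each one reads its own capacity from a single long integer.

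**Other Objectives.** Theorem 1 needs either weights or release dates. Total tardiness is not convex in its natural variables either, but we show that it agrees with a convex function on the schedules that matter.

**Theorem 2.** *$P|HM|\sum T_j$ is FPT parameterized by $k$.*

The other tractable cases follow by applying [13] to known formulations. We obtain a full classification.

**Corollary 3.** *Consider the sixteen problems $P|HM|\gamma$ and $P|HM,r_j|\gamma$ with*
$$\gamma\in\Big\{C_{\max},\ L_{\max},\ \sum U_j,\ \sum w_jU_j,\ \sum C_j,\ \sum w_jC_j,\ \sum T_j,\ \sum w_jT_j\Big\}.$$
*Five of them are NP-hard with 14 job types: $P|HM|\sum w_jT_j$, and the last four objectives with release dates. The other eleven are FPT parameterized by $k$.*

**Parameterized Complexity on One Machine.** Recall that a problem is FPT if it can be solved in time $f(k)|I|^{O(1)}$, and in XP if it can be solved in time $|I|^{f(k)}$. W[1]-hardness is evidence against being FPT [3].

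Koutecký and Zink [16] noted that single-machine weighted flow time and weighted tardiness are in XP when the largest job size $p_{\max}$ is polynomially bounded. They asked whether these problems are FPT or W[1]-hard. The answer depends on the job sizes.

**Theorem 4.** *$1|HM|\sum w_jT_j$ and $1|HM,r_j|\sum w_jC_j$ are W[1]-hard parameterized by $k$.*

**Theorem 5.** *(a) $P|HM,r_j|\sum w_jT_j$ is polynomial for fixed $k$ and $m$. (b) $1|HM,r_j|\sum w_jT_j$ can be solved in time $f(k)(|I|+p_{\max})^{O(1)}$.*

Part (a) follows directly from the recent algorithm of Ari and Hildebrand [1] for integer quadratic programming. It shows that Theorem 1 cannot hold for a fixed number of machines unless P = NP.

The introduction of the preprint [14, Theorem 2(1)] lists these objectives as FPT in $k+m$, although the later paper [16] treats the question as open. By Theorem 4, that statement cannot hold for binary job sizes unless FPT = W[1].

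| | $1\vert HM\vert\cdot$ | $1\vert HM,r_j\vert\cdot$ | $P\vert HM\vert\cdot$ | $P\vert HM,r_j\vert\cdot$ |
|---|---|---|---|---|
| $C_{\max},L_{\max},\sum U_j,\sum w_jU_j$ | FPT | FPT | FPT | FPT |
| $\sum C_j$ | poly. | XP | FPT | **NP-hard, $k\ge14$** |
| $\sum w_jC_j$ | poly. | **W[1]-hard**, XP | FPT | **NP-hard, $k\ge13$** |
| $\sum T_j$ | **FPT** | XP | **FPT** | **NP-hard, $k\ge14$** |
| $\sum w_jT_j$ | **W[1]-hard**, XP | **W[1]-hard**, XP | **NP-hard, $k\ge13$** | **NP-hard, $k\ge13$** |

*Table 1: Complexity in the number $k$ of job types. Bold entries come from Theorems 1, 2, and 4.*

**Related Techniques.** Pell equations are a standard tool for defining exponential growth, going back to the work on Hilbert's tenth problem [4]. NP-hardness with a constant number of input integers is known for quadratic Diophantine equations [17] and for short Presburger sentences. For the latter, Nguyen and Pak [18] store a list in a continued fraction, and our table lookup is in the same spirit. Herrmann [10] proved that integer quadratic programming is W[1]-hard in the number of variables. His reduction uses many constraints, which few job types cannot express. Writing linear equations into the digits of job sizes is classical; see [12] for a recent use.

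## 2 Preliminaries

We take $0\in\mathbb N$ and write $[a,b]=\{a,\dots,b\}$ and $[b]=[1,b]$. Vectors are bold, and $\mathbf{px}$ is a dot product.

> **Scheduling on Identical Machines** ($P|HM,r_j|\gamma$)
>
> **Input:** A number $m$ of machines and, for each type $j\in[k]$, a size $p_j\ge1$, release date $r_j$, due date $d_j$, weight $w_j$, and multiplicity $n_j$, all in $\mathbb N$ and in binary.
>
> **Find:** A non-preemptive schedule that respects the release dates and minimizes $\gamma$.

If $r_j$ is omitted from the notation, all release dates are zero. A job completing at $C_j$ has lateness $L_j=C_j-d_j$ and tardiness $T_j=\max(0,L_j)$, and $U_j\in\{0,1\}$ indicates whether it is late. Sums in objectives range over all jobs. Tardiness includes completion time ($d_j=0$) and flow time ($d_j=r_j$). We may assume that all start times are integers.

Suppose a machine processes $y_j$ jobs of each type $j$ without a break, starting at time $S$. By Smith's rule [19], $\sum w_jC_j$ is minimized by ordering the jobs by non-increasing ratio $\rho_j=w_j/p_j$. The minimum equals
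$$S\sum_j w_jy_j+\frac12\sum_{j,l}\min(\rho_j,\rho_l)\,p_jp_l\,y_jy_l+\frac12\sum_jw_jp_jy_j .\tag{1}$$
Number the types in this order, and put $z_j=S+\sum_{l\le j}p_ly_l$ and $\rho_{k+1}=0$. Then (1) equals
$$\frac12\sum_j(\rho_j-\rho_{j+1})z_j^2-\frac12\rho_1S^2+\frac12\sum_jw_jp_jy_j .\tag{2}$$

We use two elementary facts.

- For $a_1,\dots,a_k\ge0$, the matrix $(\min(a_j,a_l))_{j,l}$ is positive semidefinite.
- *The digit principle:* if $\delta_0,\dots,\delta_s$ are integers with $|\delta_t|<B$, then $|\sum_tB^t\delta_t|<B^{s+1}$, and the sum is zero only if all $\delta_t$ are zero.

## 3 Algorithms

We first describe the schedules of one machine by polytopes, following the decomposition at release and due dates used in [8, 14].

Let $H=\max_jr_j+\mathbf{pn}$. No job needs to complete after $H$, so assume $d_j\le H$. Let $0=t_1<\dots<t_{e+1}=H$ be the distinct numbers among $0$, $H$, and all $r_j,d_j$. Then $e\le2k+1$.

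*Block $g$* of a machine consists of the jobs completing in $(t_g,t_{g+1}]$. Its first job is its *head*, and the others form its *body*. A job of type $j$ in block $g$ is late exactly if $d_j\le t_g$. A *pattern* $\pi$ declares each block empty or names the type of its head, so there are at most $(k+1)^{2k+1}$ patterns.

For a pattern $\pi$, let $S_g$ be the completion time of the head of block $g$, and let $y_{gj}$ count the jobs of type $j$ in its body. These variables are zero for empty blocks. For a nonempty block $g$ with head type $h$, we require
$$t_g+1\le S_g\le t_g+p_h,\qquad S_g+\mathbf{py}_g\le t_{g+1},\qquad \mathbf y_g\ge\mathbf 0,\qquad y_{gj}=0\ \text{ if } r_j>t_g,$$
$$S_g-p_h\ge r_h,\qquad S_g-p_h\ge S_{g'}+\mathbf{py}_{g'}\ \text{ for all nonempty blocks } g'<g .$$
Add variables $\mathbf x$ counting all jobs of each type. The result is a polytope $P_\pi$ in dimension $O(k^2)$.

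An integer point of $P_\pi$ describes a feasible schedule, which we call *canonical*. Each body directly follows its head, with the late jobs first and in Smith order.

**Lemma 6.** *For $\sum w_jT_j$ and for $\sum w_jU_j$, every job vector $\mathbf x\le\mathbf n$ has an optimal single-machine schedule that is canonical. On each $P_\pi$, the cost is a quadratic polynomial for $\sum w_jT_j$ and an affine function for $\sum w_jU_j$.*

*Proof.* Take an optimal schedule in which each job starts at its release date or at the completion of its predecessor. Every job in block $g$ is released before $t_{g+1}$, hence by $t_g$. Therefore the head starts by $t_g$, and the body follows it without gaps.

Permuting a body preserves feasibility and the set of late jobs. So by Smith's rule, with weight zero for the jobs that are on time, the canonical order is optimal. The form of the cost follows from (1). ∎

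### 3.1 Many Machines, Convex Costs

We use the following special case of [13, Theorem 1]. It is stated there for convex polynomials, but the algorithm needs only the properties below [13, Section 2].

**Proposition 7** (Jansen, Ohnesorge, and Schumacher [13]). *Let $P_1,\dots,P_\tau\subseteq\mathbb R^N$ be rational polytopes with convex cost functions. Assume that at integer points the costs are integers, have a known polynomial bound on their bit length, and can be evaluated in polynomial time. Given $m$ and $\mathbf n\in\mathbb N^k$, one can choose $m$ integer points from these polytopes, with repetition, whose first $k$ coordinates sum to $\mathbf n$ and whose total cost is minimum. The running time is $f(N,\tau)|I|^{O(1)}$.*

**Theorem 2 (restated).** *$P|HM|\sum T_j$ is FPT parameterized by $k$.*

*Proof.* We claim that in an optimal canonical schedule, no late body job is shorter than the head of its block.

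Suppose otherwise. Let the head have size $q$, and let $j$ be the first body job. It is the shortest late job of the body, so $p_j<q$. Its tardiness is $S_g+p_j-d_j>p_j$. Swapping it with the head reduces its tardiness by $\min(q,\,S_g+p_j-d_j)>p_j$, and increases that of the head by at most $p_j$. This contradicts optimality.

We may therefore add to $P_\pi$ the constraints $y_{gj}=0$ for all late types $j$ shorter than the head of block $g$.

Fix a nonempty block with head size $q$. Let $\delta=S_g-t_g$, so $1\le\delta\le q$, and let $Y$ be the number of late body jobs. By (1), the cost of the block is an affine function plus
$$\Big[\delta Y+\frac q2Y(Y-1)\Big]+\frac12\sum_{j,l}\big(\min(p_j,p_l)-q\big)y_{gj}y_{gl},$$
where $j,l$ range over the late types of size at least $q$. The double sum is convex.

The bracket is not convex. However, for integer $Y\ge 0$ and $0\le\delta\le q$, it equals $\phi(\delta+qY)$, where
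$$\phi(z)=\sum_{u\ge1}\max(0,\,z-uq).$$
Indeed, the terms with $u\le Y$ are $\delta+q(Y-u)$, and all later terms vanish. The function $\phi$ is convex, and it can be evaluated in polynomial time as an arithmetic series.

So on each restricted polytope, the cost agrees at all integer points with a convex function. Proposition 7 finishes the proof. ∎

*Proof of the positive part of Corollary 3.* For $\sum w_jU_j$ and $\sum U_j$, with or without release dates, combine Lemma 6 with Proposition 7. For $L_{\max}$ and $C_{\max}$, use binary search: shift the due dates and test whether $\sum U_j=0$ is attainable.

For $\sum w_jC_j$ and $\sum C_j$ without release dates, the cost of a machine is (1) with $S=0$. This is convex on the box $\mathbf 0\le\mathbf y\le\mathbf n$, so Proposition 7 applies. The last case is Theorem 2. ∎

### 3.2 Few Machines, Quadratic Costs

**Proposition 8** (Ari and Hildebrand [1]). *A rational quadratic polynomial can be minimized over the integer points of a rational polytope in $\mathbb R^N$ in time $|I|^{f(N)}$.*

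**Proposition 9** (Frank and Tardos [7]). *Given $\mathbf w\in\mathbb Q^N$ and an integer $M\ge 2$, one can compute in polynomial time an integer vector $\bar{\mathbf w}$ with the following properties. Its entries have $O(N^3+N^2\log M)$ bits, and $\mathbf{wx}$ and $\bar{\mathbf w}\mathbf x$ have the same sign for all integer $\mathbf x$ with $\|\mathbf x\|_\infty\le M$.*

*Proof of Theorem 5.* For (a), try every choice of one pattern per machine, and apply Lemma 6 and Proposition 8.

For (b), we first bound all numbers in terms of $k$ and $p_{\max}$. We then use coefficient reduction, as Koutecký and Zink [16] did for makespan.

Fix a pattern and require $\mathbf x=\mathbf n$. Add slack variables and, for each block, the variables $z_j$ of (2) for its late types. This gives a system $A\boldsymbol\xi=\mathbf b$ with bounds on $N=O(k^2)$ variables, where $\|A\|_\infty\le p_{\max}$. By (2), the cost is $F=F_0+F_1$, where $F_0$ is separable convex and $F_1$ depends only on the variables $S_g$.

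Compute an integer minimizer $\boldsymbol\xi^0$ of $F_0$, which is FPT in $N$ [9]. Let $\boldsymbol\xi^*$ be an integer minimizer of $F$ closest to $\boldsymbol\xi^0$ in $\ell_1$-distance. The difference $\boldsymbol\xi^*-\boldsymbol\xi^0$ is a sum of sign-compatible nonzero integer vectors in the kernel of $A$, each of norm $(Np_{\max})^{O(N)}$. These are elements of the Graver basis; see [6].

Suppose a summand $\mathbf g$ is zero on all $S_g$. Both $\boldsymbol\xi^0+\mathbf g$ and $\boldsymbol\xi^*-\mathbf g$ are feasible, and separable convexity gives
$$F_0(\boldsymbol\xi^*-\mathbf g)+F_0(\boldsymbol\xi^0+\mathbf g)\le F_0(\boldsymbol\xi^*)+F_0(\boldsymbol\xi^0).$$
Then $\boldsymbol\xi^*-\mathbf g$ is a closer minimizer of $F$, a contradiction.

Each $S_g$ takes at most $p_{\max}$ values, so there are at most $e\,p_{\max}$ summands. Hence $\|\boldsymbol\xi^*-\boldsymbol\xi^0\|_\infty\le M$ with $M=(Np_{\max})^{O(N)}$.

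Substitute $\boldsymbol\xi=\boldsymbol\xi^0+\boldsymbol\eta$. The equations become $A\boldsymbol\eta=\mathbf 0$, and the bounds can be cut to $[-M,M]$. Up to a constant, $F$ is a linear function of the numbers $\eta_i$ and $\eta_i^2$. Apply Proposition 9 with bound $2M^2$ to its coefficients. This preserves the order of all objective values.

The resulting program has encoding length $k^{O(1)}\log(2p_{\max})$. Proposition 8 solves it in time $(k\log(2p_{\max}))^{f(k)}\le f'(k)\,p_{\max}$. ∎

Hard deadlines can be added to both parts. Include them among the $t_g$, and forbid each type in the blocks after its deadline.

## 4 Hardness

All our reductions pass through the following problem.

> **Tight Scheduling**
>
> **Input:** $m$ machines, a horizon $D$, a threshold $\Theta\in\mathbb Z$, and job types with release dates and integer weights *of either sign*. The total size of the jobs is $mD$.
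>
> **Find:** A schedule with $\sum w_jC_j\le\Theta$ that is *tight*, meaning that it respects the release dates and completes all jobs by time $D$.

A tight schedule has no idle time before $D$.

### 4.1 Reducing Tight Scheduling to Tardiness and Flow Time

**Lemma 10.** *Tight Scheduling with $k$ job types reduces in polynomial time, without changing $m$, to*

1. *$P|HM,r_j|\sum w_jC_j$ with $k$ types;*
2. *$P|HM|\sum w_jT_j$ with $k$ types;*
3. *$P|HM,r_j|\sum C_j$ with $k+1$ types, provided all weights are 1.*

*Proof.* On a machine of load $L$ we have $\sum p_jC_j\ge\frac12(L^2+\sum p_j^2)$, with equality exactly if it is busy throughout $[0,L]$. The loads sum to $mD$. So every schedule satisfies
$$\sum p_jC_j\ge\Phi:=\tfrac12\Big(mD^2+\sum p_j^2\Big),$$
with equality exactly if all jobs complete by $D$. Since $\sum p_j=mD$, the number $\Phi$ is an integer.

For (1) and (2), we may assume $w_j\ge0$: add $\mu p_j$ to every weight and $\mu\Phi$ to $\Theta$, for a large $\mu$. The new instance has weights $\lambda p_j+w_j$, with $\lambda$ chosen below.

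(1) Take $\lambda=|\Theta|+1$ and threshold $\lambda\Phi+\Theta$. A schedule that is not tight costs at least $\lambda(\Phi+1)$, which is too much. A tight schedule costs $\lambda\Phi+\sum w_jC_j$.

(2) Drop the release dates and set $d_j=r_j+p_j$. Then $T_j\ge C_j-d_j$, with equality exactly if the job starts no earlier than $r_j$. Hence
$$\sum p_jT_j\ge\Phi':=\Phi-\sum p_jd_j,$$
with equality exactly for the tight schedules of the original instance. Let $\Theta'=\Theta-\sum w_jd_j$, and take $\lambda=|\Theta'|+1$ and threshold $\lambda\Phi'+\Theta'$. The argument of (1) applies.

(3) We may assume $\Theta\ge1$, since otherwise the answer is no. Add $m\Theta$ unit jobs released at $D$. They cost at least $W=m\sum_{t=1}^{\Theta}(D+t)$. Use the threshold $W+\Theta$. A solution of Tight Scheduling clearly extends to a schedule within this threshold.

Conversely, in a schedule within the threshold, the old jobs cost at most $\Theta$. Suppose one of them completes at a time $C>D$. As $C\le\Theta$, it occupies one of the $m\Theta$ earliest unit slots after $D$. The new jobs then cost at least $W-C+(D+\Theta+1)$, so the total exceeds $W+\Theta$. Thus the old jobs form a tight schedule. ∎

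### 4.2 Storing a Table in a Pell Equation

Let $c_0,\dots,c_\ell\in\mathbb N$ be given, with $\ell\ge1$. Put
$$Z=1+\max_ic_i,\qquad a=2(Z+\ell+1),\qquad\Delta=a^2-1 .$$
Define integers $X_i,Y_i$ by $X_i+Y_i\sqrt\Delta=(a+\sqrt\Delta)^i$ for $i\ge0$. These are exactly the solutions of $X^2-\Delta Y^2=1$ in $\mathbb N^2$ [4, Section 2].

We have $X_0=1$ and $aX_i\le X_{i+1}\le2aX_i$. In particular, $X_\ell$ and $Y_\ell$ have polynomial length.

**Lemma 11.**

1. *Let $X\ge1$ and $Y\ge0$ be integers with $X_\ell Y\le Y_\ell X$. Then $X^2-\Delta Y^2\ge1$. The pairs of this kind that attain equality are exactly $(X_0,Y_0),\dots,(X_\ell,Y_\ell)$.*
2. *If $i_0,\dots,i_\ell\in[0,\ell]$ and $X_{i_0}+\dots+X_{i_\ell}=X_0+\dots+X_\ell$, then $(i_0,\dots,i_\ell)$ is a permutation of $[0,\ell]$.*
3. *One can compute in polynomial time $\theta,q_0,\dots,q_\ell\in\mathbb N$ with $\lfloor\theta X_i/X_\ell\rfloor=Zq_i+c_i$ for all $i\in[0,\ell]$.*

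*Proof.* (1) We have $\Delta Y^2\le\Delta Y_\ell^2X^2/X_\ell^2=(1-1/X_\ell^2)X^2$. So the integer $X^2-\Delta Y^2$ is at least $X^2/X_\ell^2>0$. If it equals 1, then $(X,Y)$ solves the Pell equation and $X\le X_\ell$.

Conversely, $\Delta Y_i^2/X_i^2=1-1/X_i^2$ increases with $i$. Hence $X_\ell Y_i\le Y_\ell X_i$ for all $i\le\ell$.

(2) Let index $i$ occur $\mu_i$ times. Then $\sum_i(\mu_i-1)X_i=0$ and $\sum_i|\mu_i-1|\le2(\ell+1)<a$. If some $\mu_i\ne1$, take the largest such $i$. Its term has absolute value at least $X_i$. The terms before it sum to less than $X_i$ in absolute value, a contradiction.

(3) Let $\vartheta_0=c_0/Z$. For $i\ge1$, let $\vartheta_i$ be the least number $\ge\vartheta_{i-1}$ such that $\vartheta_iX_i$ has fractional part $c_i/Z$. Then $\vartheta_i-\vartheta_{i-1}<1/X_i$, and therefore
$$0\le(\vartheta_\ell-\vartheta_i)X_i<\sum_{s\ge1}a^{-s}<\frac1Z .$$
So the fractional part of $\vartheta_\ell X_i$ lies in $[c_i/Z,(c_i+1)/Z)$. Equivalently, $\lfloor Z\vartheta_\ell X_i\rfloor\equiv c_i\pmod Z$. The number $\theta=Z\vartheta_\ell X_\ell$ is an integer and has the required property. ∎

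### 4.3 Hardness on Identical Machines

We proceed in two steps, through a problem in which all machines obey the same linear equations.

> **Quadratic Decomposition** in dimension $N$
>
> **Input:** A matrix $A\in\mathbb Z^{s\times N}$, vectors $\mathbf b\in\mathbb Z^s$ and $\mathbf n\in\mathbb N^N\setminus\{\mathbf 0\}$, and integers $m\ge1$, $\Delta\ge1$, and $\tau$.
>
> **Find:** Vectors $\mathbf x^1,\dots,\mathbf x^m\in\mathbb N^N$ with $A\mathbf x^i=\mathbf b$ for all $i$, with $\sum_i\mathbf x^i=\mathbf n$, and with $\sum_i\big((x^i_1)^2-\Delta(x_2^i)^2\big)\le\tau$.

**Lemma 12.** *The decision version of $Q|HM|C_{\max}$ with $k$ job types and $m\ge2$ explicitly listed machines reduces to Quadratic Decomposition in dimension $k+5$ with the same $m$.*

*Proof.* Let the jobs have integer sizes $\hat{\mathbf p}$ and multiplicities $\hat{\mathbf n}$. Number the machines $0,\dots,\ell$. Let $c_i$ be the capacity of machine $i$, that is, its speed times the target makespan, rounded down. Assume $\hat{\mathbf p}\hat{\mathbf n}\le\sum_ic_i$, as otherwise the answer is no.

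Apply Lemma 11 to $c_0,\dots,c_\ell$. The coordinates are
$$\mathbf x=(X-1,\ Y,\ \sigma,\ q,\ \sigma',\ \mathbf z),\qquad\mathbf z\in\mathbb N^k,$$
and the equations are
$$X_\ell Y+\sigma=Y_\ell X,\qquad X_\ell(Zq+\hat{\mathbf p}\mathbf z)+\sigma'=\theta X .\tag{3}$$

The prescribed totals of $X-1$, $Y$, $q$, and $\mathbf z$ are $\sum_i(X_i-1)$, $\sum_iY_i$, $\sum_iq_i$, and $\hat{\mathbf n}$. The totals of $\sigma$ and $\sigma'$ are the values obtained by summing (3) over the $m$ vectors. The first is nonnegative by Lemma 11(1). The second is at least $X_\ell(\sum_ic_i-\hat{\mathbf p}\hat{\mathbf n})\ge0$ by Lemma 11(3).

Set $\tau=-2n_1$. Since $X^2=x_1^2+2x_1+1$, the objective bound says exactly that the $m$ values of $X^2-\Delta Y^2$ sum to at most $m$.

Suppose a feasible schedule assigns the jobs $\mathbf z^i$ to machine $i$. Let the corresponding vector use $X_i$, $Y_i$, $q_i$, and $\mathbf z^i$. Both slack variables in (3) are nonnegative, so this is a solution.

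Conversely, take a solution. By Lemma 11(1), each vector has $(X,Y)=(X_i,Y_i)$ for some $i\in[0,\ell]$. By Lemma 11(2), each $i$ occurs exactly once. For the vector with label $i$, the second equation in (3) gives
$$Zq+\hat{\mathbf p}\mathbf z\le\lfloor\theta X_i/X_\ell\rfloor=Zq_i+c_i .$$
As $c_i<Z$, this implies $q\le q_i$. The total of $q$ is $\sum_iq_i$, so $q=q_i$ in every vector. Hence $\hat{\mathbf p}\mathbf z\le c_i$, and the vectors $\mathbf z$ form a feasible schedule. ∎

**Lemma 13.** *Quadratic Decomposition in dimension $N$ reduces to Tight Scheduling with $m$ machines, $N+2$ job types, and all weights equal to 1.*

*Proof.* Assume $A\mathbf n=m\mathbf b$, as otherwise the answer is no.

*One more coordinate.* Add a coordinate $x_0$ with a zero column in $A$. Put $e_1=2$ and $e_j=1$ for all other $j\in[0,N]$. Let
$$K=\sum_{j=1}^Ne_jn_j,\qquad n_0=(m-1)K,$$
and add the equation $\mathbf{ex}=K$. Every solution extends uniquely to the new coordinate, so the instance is equivalent. Now $\mathbf{en}=mK$.

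*The instance.* Choose an integer $B>n_2$ that also exceeds $|b_t-(A\mathbf x)_t|$ for all $t\in[s]$ and all $\mathbf 0\le\mathbf x\le\mathbf n$. Define
$$u_j=\sum_{t=1}^sB^tA_{tj}\quad(j\ne2),\qquad u_2=\sum_{t=1}^sB^tA_{t2}-1,\qquad\beta=\sum_{t=1}^sB^tb_t,$$
$$G=B^{s+1}+n_2+mK^2\|\mathbf u\|_\infty+1,\qquad\Lambda=2\Delta G,\qquad P=\Lambda G .$$
The horizon is $D=\Lambda(GK+\beta)$, and the jobs are as follows.

- For each $j\in[0,N]$, there are $n_j$ *long* jobs of size $p_j=\Lambda(Ge_j+u_j)$, released at time 0.
- There are $E=\Lambda n_2$ unit jobs, released at time $D-E$.

The choice of $G$ gives $p_j>E$ and $D>E$. The long jobs have total size $\Lambda(GmK+m\beta-n_2)=mD-E$. So the total size of all jobs is $mD$, as required.

*Tight schedules correspond to decompositions.* Consider one machine in a tight schedule. Let $\mathbf x$ count its long jobs, and let $y\in[0,E]$ count its unit jobs. A long job must start before $D-E$, so the long jobs precede the unit jobs.

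We have $y=D-\mathbf{px}$, which is a multiple of $\Lambda$. Dividing by $\Lambda$ gives
$$G(K-\mathbf{ex})+\Big[\sum_{t=1}^sB^t\big(b_t-(A\mathbf x)_t\big)+\big(x_2-y/\Lambda\big)\Big]=0 .$$
Here $|x_2-y/\Lambda|\le n_2<B$. By the digit principle, the bracket is smaller than $G$ in absolute value. So both summands vanish, and hence all digits of the bracket vanish. That is,
$$\mathbf{ex}=K,\qquad A\mathbf x=\mathbf b,\qquad y=\Lambda x_2 .\tag{4}$$

Conversely, any $m$ vectors that sum to $\mathbf n$ and satisfy the first two equations of (4) give a tight schedule. The release date is respected because $\Lambda x_2\le E$.

*The cost of one machine.* By (1), the long jobs in their best order cost
$$\frac12\sum_{j,l}\min(p_j,p_l)x_jx_l+\frac12\mathbf{px}.$$
Each $\min(p_j,p_l)$ differs from $P\min(e_j,e_l)$ by at most $\Lambda\|\mathbf u\|_\infty$. The machine has $K-x_1$ long jobs, so
$$\sum_{j,l}\min(e_j,e_l)x_jx_l=(K-x_1)^2+x_1^2 .$$
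Thus the long jobs cost
$$Px_1^2-PKx_1+\tfrac12PK^2+\tfrac12\mathbf{px},$$
up to an error of at most $\frac12\Lambda\|\mathbf u\|_\infty K^2<P/(2m)$.

The unit jobs fill the last $y$ slots. By (4) and $\Lambda^2=2P\Delta$, they cost exactly
$$(D+\tfrac12)y-\tfrac12y^2=(D+\tfrac12)y-P\Delta x_2^2 .$$

*The total cost.* Over all machines, the affine terms sum to the integer
$$\Gamma=\tfrac12mPK^2-PKn_1+\tfrac12mD+DE,$$
which does not depend on the schedule. So the best tight schedule for $\mathbf x^1,\dots,\mathbf x^m$ has a cost that differs by less than $P/2$ from
$$\Gamma+P\sum_{i=1}^m\big((x_1^i)^2-\Delta(x_2^i)^2\big).$$
The last sum is an integer. Hence the cost is at most $\Theta=\Gamma+P\tau+P/2$ exactly if the sum is at most $\tau$. All numbers have polynomial length. ∎

The reduction starts from the following result.

**Proposition 14** (Koutecký and Zink [16, Theorem 1]). *$Q|HM|C_{\max}$ with explicitly listed machines is NP-hard with 6 job types.*

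**Theorem 1 (restated).** *$P|HM|\sum w_jT_j$ and $P|HM,r_j|\sum w_jC_j$ are NP-hard with 13 job types, and $P|HM,r_j|\sum C_j$ is NP-hard with 14 job types, even if $m$ is given in unary.*

*Proof.* By Proposition 14 and Lemmas 12 and 13, Tight Scheduling with unit weights is NP-hard with $6+5+2=13$ job types. Apply Lemma 10. None of the reductions changes $m$. ∎

Setting $d_j=0$ gives the remaining hard cases of Corollary 3.

### 4.4 Hardness on One Machine

A single machine has to hold several Pell equations at once, so we need a gadget that can be repeated.

**Theorem 4 (restated).** *$1|HM|\sum w_jT_j$ and $1|HM,r_j|\sum w_jC_j$ are W[1]-hard parameterized by $k$.*

*Proof.* By Lemma 10, it suffices to treat Tight Scheduling with $m=1$. We allow rational weights, since denominators can be cleared. We also use deadlines instead of release dates. Reversing time turns one into the other and, after negating the weights, changes the objective by a constant.

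We reduce from the following problem, with parameter $\kappa$. Given $c_0,\dots,c_\ell,c^*\in\mathbb N$, is $c^*$ a sum of $\kappa$ of the $c_i$, with repetition allowed? It is W[1]-hard by the reduction of Downey and Fellows [5] from Perfect Code. That reduction encodes each closed neighborhood of a graph as a 0/1 number in base $\kappa+1$, and takes $c^*$ to be the all-ones number.

*Step 1: a sum of products.* Apply Lemma 11. Take $\kappa$ copies of the integer system
$$X_\ell Y+\sigma=Y_\ell X,\qquad X_\ell(Zq+z)+\sigma'=\theta X,$$
$$1\le X\le X_\ell,\quad0\le Y\le X_\ell,\quad0\le\sigma\le X_\ell^2,\quad0\le q\le\theta,\quad0\le z<Z,\quad0\le\sigma'<X_\ell .$$
Require the $\kappa$ copies of $z$ to sum to $c^*$.

In each copy, $X^2-\Delta Y^2\ge1$. Equality means that $(X,Y)=(X_i,Y_i)$ for some $i\le \ell$. Every such $i$ is possible, and it forces $z=c_i$. So the answer is yes exactly if the $\kappa$ values of $X^2-\Delta Y^2$ can sum to at most $\kappa$. Observe that
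$$X^2-\Delta Y^2=X\cdot X+\Delta(X_\ell+Y)\cdot(X_\ell-Y)-\Delta X_\ell^2 .$$

After shifting $X$ by one, we have a system $A\mathbf x=\mathbf b$, $\mathbf 0\le\mathbf x\le\mathbf n$, in $N=6\kappa$ variables. We also have $\nu=2\kappa$ pairs of integer affine functions $u_h,v_h$, with values between $0$ and $R=2\Delta X_\ell$ on the box. The question is whether some integer solution satisfies
$$\sum_{h=1}^\nu u_h(\mathbf x)v_h(\mathbf x)\le\tau:=\kappa(1+\Delta X_\ell^2).$$

*Step 2: the jobs.* Put $K=n_0=n_1+\dots+n_N$. For each $j\in[0,N]$, create $n_j$ *variable jobs* of type $j$. For each $h\in[\nu]$, create $R$ jobs of type $\alpha_h$, one job $\beta_h$, and $R$ jobs of type $\gamma_h$.

Describe a subset of these jobs by its counts $x_j,\bar\alpha_h,\bar\beta_h,\bar\gamma_h$. Consider the following equations, numbered from 0 in this order:

- for $h=1,\dots,\nu$, first $\bar\gamma_h+v_h(\mathbf x)=R$ and then $\bar\alpha_h+u_h(\mathbf x)=R$;
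- $\bar\beta_1+\dots+\bar\beta_\nu=0$;
- the equations $A\mathbf x=\mathbf b$;
- $x_0+\dots+x_N=K$.

Move all constants to the right. Choose $G\ge16\nu R^2$ larger than the absolute value of every coefficient, of every right-hand side, and of the violation of any equation by any subset.

Multiply equation $t$ by $G^t$ and add them all up. Let the resulting coefficients be the job sizes, and let $D$ be the resulting right-hand side. By the digit principle, these numbers are positive, and a subset has total size $D$ exactly if it satisfies all the equations. With $S=G^{2\nu}$, the jobs are:

| type | size | weight | deadline |
|---|---|---|---|
| $\alpha_h$ | $G^{2h-1}$ | $0$ | $D+hS$ |
| $\beta_h$ | $S$ | $4G^{3-4h}S$ | none |
| $\gamma_h$ | $G^{2h-2}$ | $G^{1-2h}$ | none |
| variable type $j$ | as defined above | $-\lambda_j/\Omega$ | none |
| one *barrier* job | $1$ | $-W$ | $D+1$ |
| one *giant* job | $\Omega$ | $0$ | none |

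The numbers $\lambda_j\ge0$, $\Omega>D$, and $W$ are fixed below, in this order. The horizon is the total size of all jobs. The $\alpha$- and $\gamma$-jobs together have size less than $S$.

Call a tight schedule *exact* if the barrier completes at $D+1$. The jobs before the barrier then define a solution $\mathbf x$. After the barrier come the giant, all the $\beta_h$, exactly $u_h=u_h(\mathbf x)$ jobs $\alpha_h$ and $v_h=v_h(\mathbf x)$ jobs $\gamma_h$, and $n_j-x_j$ variable jobs of type $j$.

Conversely, each solution $\mathbf x$ has a *standard* exact schedule. Before the barrier, it runs the $\gamma$-jobs in order of $h$, and then the other jobs. After the barrier, it uses the order
$$\alpha_1,\ \beta_1,\ \gamma_1,\ \dots,\ \alpha_\nu,\ \beta_\nu,\ \gamma_\nu,\ \text{giant},\ \text{variable jobs}.$$
This schedule meets all deadlines.

*Step 3: the $\beta$- and $\gamma$-jobs.* We claim that, among exact schedules for $\mathbf x$, the standard order minimizes the cost of the $\beta$- and $\gamma$-jobs after the barrier.

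Take any exact schedule for $\mathbf x$. Delete the giant and the variable jobs after the barrier, and close the gaps. The $\beta$-jobs have equal sizes and decreasing weights, so sort them by index within their positions. By the deadlines, all jobs $\alpha_h$ now precede $\beta_h$. Ignoring deadlines from here on, move those after the barrier directly in front of $\beta_h$. None of these steps increases the cost in question.

Now glue these $\alpha_h$-jobs to $\beta_h$. The combined job has size between $S$ and $2S$, so its Smith ratio lies between $2G^{3-4h}$ and $4G^{3-4h}$. A job $\gamma_h$ has ratio $G^{3-4h}$. Smith's rule therefore gives the standard order, which proves the claim.

In the standard schedule, a job $\gamma_h$ after the barrier completes at time
$$D+1+hS+u_hG^{2h-1}+\varepsilon,\qquad0\le\varepsilon\le2RG^{2h-2}.$$
So these $v_h$ jobs cost $u_hv_h+v_hG^{1-2h}(D+1+hS)$, plus a nonnegative error of at most $2R^2/G$. The jobs $\gamma_h$ before the barrier also cost at most $2R^2/G$. The completion time of $\beta_h$ is affine in $\mathbf x$.

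Thus there is an explicit affine function $\psi$, independent of $\lambda_j$, $\Omega$, and $W$, with the following property. The $\beta$- and $\gamma$-jobs cost at least $\sum_hu_hv_h+\psi(\mathbf x)$ in every exact schedule for $\mathbf x$. In the standard one they cost at most $4\nu R^2/G\le1/4$ more than this.

*Step 4: cancelling $\psi$.* The sum $\sum_{j=0}^N(n_j-x_j)=K$ is the same for all solutions. So on solutions we can write
$$\psi(\mathbf x)=\psi_0+\sum_{j=0}^N\lambda_j(n_j-x_j)\qquad\text{with all }\lambda_j\ge0 .$$
Let $T_0$ be the total size of all jobs except the giant. Choose an integer $\Omega>D$ with $\Omega\ge4T_0\sum_j\lambda_jn_j$.

A job before the giant completes by $T_0$, and a job after it completes between $\Omega$ and $\Omega+T_0$. Hence the variable jobs cost at least $-\sum_j\lambda_j(n_j-x_j)-1/4$ in every exact schedule for $\mathbf x$. In the standard one they cost at most $-\sum_j\lambda_j(n_j-x_j)$.

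Excluding the barrier, the best exact schedule for $\mathbf x$ therefore costs $\sum_hu_hv_h+\psi_0$, up to an error of at most $1/4$. Set
$$\Theta_0=\tau+\psi_0+\tfrac12,\qquad W=|\Theta_0|+\sum_j\lambda_jn_j+1,\qquad\Theta=\Theta_0-W(D+1).$$
A tight schedule that is not exact costs at least $-WD-\sum_j\lambda_jn_j-1/4>\Theta$. So a tight schedule of cost at most $\Theta$ exists exactly if some solution has $\sum_hu_hv_h\le\tau$.

The instance has $12\kappa+3$ job types, and all numbers have polynomial length. ∎

## 5 Open Problems

- We did not optimize the constants 13 and 14. What is the least number of job types for which each of the five hard problems is NP-hard? Any improvement of Proposition 14 carries over directly.
- Is $P|HM|\sum w_jT_j$ NP-hard for a fixed number of types when all jobs share one due date?
- Are the unweighted problems $1|HM,r_j|\sum C_j$ and $1|HM,r_j|\sum T_j$ FPT in $k$? These are the two entries of Table 1 that remain between FPT and XP.
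- Does Theorem 5(b) extend to an unbounded number of identical machines?

## References

1. C. Ari and R. Hildebrand. Bounded integer quadratic programming via symmetric displacement covers. arXiv:2609.17889, 2026.
2. J. J. Clifford and M. E. Posner. Parallel machine scheduling with high multiplicity. *Math. Program.* 89, 2001.
3. M. Cygan et al. *Parameterized Algorithms.* Springer, 2015.
4. M. Davis. Hilbert's tenth problem is unsolvable. *Amer. Math. Monthly* 80, 1973.
5. R. G. Downey and M. R. Fellows. Fixed-parameter tractability and completeness II: On completeness for W[1]. *Theoret. Comput. Sci.* 141, 1995.
6. F. Eisenbrand, C. Hunkenschröder, K.-M. Klein, M. Koutecký, A. Levin, and S. Onn. An algorithmic theory of integer programming. arXiv:1904.01361, 2019.
7. A. Frank and É. Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. *Combinatorica* 7, 1987.
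8. M. X. Goemans and T. Rothvoss. Polynomiality for bin packing with a constant number of item types. *J. ACM* 67, 2020.
9. M. Grötschel, L. Lovász, and A. Schrijver. *Geometric Algorithms and Combinatorial Optimization.* Springer, 2nd edition, 1993.
10. A. Herrmann. Integer quadratic programming is W[1]-hard parameterized by the number of variables. arXiv:2608.17818, 2026.
11. D. S. Hochbaum and R. Shamir. Strongly polynomial algorithms for the high multiplicity scheduling problem. *Oper. Res.* 39, 1991.
12. K. Jansen, F. Ohnesorge, and L. Pirotton. A tight double-exponential lower bound for high-multiplicity bin packing. 2026.
13. K. Jansen, F. Ohnesorge, and B. Schumacher. A constructive FPT algorithm for integer cone optimization with convex costs. arXiv:2609.31328, 2026.
14. D. Knop, M. Koutecký, A. Levin, M. Mnich, and S. Onn. Multitype integer monoid optimization and applications. arXiv:1909.07326, 2019.
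15. T. Koana and S. Kumabe. High-multiplicity bin packing is FPT. arXiv:2609.16923, 2026.
16. M. Koutecký and J. Zink. Complexity of scheduling few types of jobs on related and unrelated machines. ISAAC 2020; *J. Scheduling* 28, 2025; arXiv:2009.11840.
17. K. L. Manders and L. Adleman. NP-complete decision problems for binary quadratics. *J. Comput. Syst. Sci.* 16, 1978.
18. D. Nguyen and I. Pak. Short Presburger arithmetic is hard. FOCS 2017.
19. W. E. Smith. Various optimizers for single-stage production. *Naval Res. Logist. Quart.* 3, 1956.
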